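\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\PP{\mathcal{P}}
\def\TT{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\bH{{\bf H}}
\def\bG{{\bf G}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\uu{\mathfrak{u}}
\def\s{\mathfrak{s}}
\def\w{\mathfrak{w}}
\def\cc{\mathfrak{c}}
\def\0{{\bar 0}}
\def\1{{\bar 1}}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\ev{{\rm ev}}

\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\title{Structure of Poisson PI algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $P$ be a Poisson algebra of characteristic zero satisfying a nontrivial polynomial identity. We prove that $P$ has an associative nilpotent Poisson ideal $J$ such that $P/J$ has the same identities as a finite direct sum of algebras $\bH_{2n}\otimes\bG^{\otimes m}$, where $\bH_{2n}$ is the Hamiltonian algebra and $\bG$ is the Poisson--Grassmann algebra. More precisely, the identities of these algebras form the nonzero prime T-ideals, and every T-ideal contains a power of its radical. This is the Poisson counterpart of Kemer's structure theorem. It determines, for an arbitrary system of identities, which verbal ideals are forced to be nilpotent.
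\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of associative algebras with a polynomial identity (PI) in characteristic zero rests on Kemer's structure theorem \cite{K}. It states that the nonzero prime T-ideals are the ideals of identities of the Grassmann envelopes of finite-dimensional simple superalgebras, and that every T-ideal contains a power of the intersection of the prime T-ideals above it. The purpose of this paper is to prove the corresponding theorem for Poisson algebras, that is, for unital commutative algebras with a Lie bracket $\{,\}$ which is a derivation in each argument.

The PI theory of Poisson algebras began with Farkas \cite{F1,F2}, who showed that every nontrivial identity implies a customary one. Mishchenko, Petrogradsky and Regev \cite{MPR} proved that customary codimensions grow exponentially with an integer exponent and that tensor products of PI algebras are PI. Their basic examples are the Hamiltonian algebras $\bH_{2n}$ and the Poisson--Grassmann algebra $\bG$, and the former are regarded as the matrix algebras of the theory (see \cite{P1}). Lie identities were studied in \cite{MP} for symmetric Poisson algebras and by Siciliano and Usefi \cite{SU} in general. The main theorem of \cite{SU} says that in a solvable Poisson algebra the values of $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$ generate an associative nilpotent ideal. Petrogradsky \cite{P2} used it to find the codimension growth of solvable varieties. One would like to know, for any given identity, the largest verbal ideal which is forced to be nilpotent, and what remains after it is factored out.

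We answer both questions in characteristic zero. In Theorem \ref{primes} we show that the nonzero prime T-ideals are the ideals of identities $T_{n,m}$ of the algebras $\bH_{2n}\otimes \bG^{\otimes m}$, where $n,m\geq 0$. The closest earlier results concern customary polynomials. Besides \cite{MPR}, there is Snowden's classification of the equivariant primes of $S(S^2V)$ \cite{Sn}, which transposes to the customary algebra $S(\Lambda^2V)$. The principle that such primes are detected on superspaces is taken from his paper.

Our main result is Theorem \ref{main}: every T-ideal $I$ contains a power of its radical, and if $I$ is generated in degrees at most $d$, then the exponent is bounded by a function of $d$. It follows that every Poisson PI algebra is, modulo a nilpotent ideal, PI-equivalent to a finite direct sum of algebras $\bH_{2n}\otimes \bG^{\otimes m}$. In particular, it satisfies a Lie identity modulo a nilpotent ideal. In the solvable case the values of all the identities of $\bG\otimes\bG$ generate a nilpotent ideal. This contains the characteristic zero case of the theorem of Siciliano and Usefi, although our bound is not explicit.

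The nilpotency is much harder than the classification. We do not know whether the T-ideals $T_{n,m}$ are finitely generated in general. Moreover, the Razmyslov--Kemer--Braun theorem, on which the associative proof relies, is false for Poisson algebras (Remark \ref{examples}). We show instead that some polynomial outside $T_{n,m}$ multiplies all of $T_{n,m}$ into a finitely generated T-ideal contained in $T_{n,m}$. This polynomial plays the role that Capelli polynomials have in Razmyslov's work \cite{Ra}. We obtain it by bounding the syzygies of a complex built from degenerations of the Hamiltonian Lie superalgebra. The use of weights in local cohomology for such vanishing statements goes back to Teleman \cite{T} (see also \cite{HL}).

\section{Definitions and notation}

Throughout, $\F$ is a field of characteristic zero. Products, powers and nilpotency of ideals refer to the associative multiplication. We denote by $\PP$ the free Poisson algebra of countable rank. A \emph{T-ideal} is a Poisson ideal of $\PP$ stable under all endomorphisms; it is generated by its multilinear elements. The T-ideal $(f)$ generated by a multilinear polynomial $f$ is spanned by the products $a_0f(a_1,\ldots,a_r)$. Hence $(f)(g)=(fg)$ when $f$ and $g$ are multilinear in disjoint variables, and a product of finitely generated T-ideals is finitely generated. For a T-ideal $I$, we write $I^{[e]}$ for the T-ideal generated by its multilinear elements of degree at most $e$.

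A proper T-ideal $I$ is \emph{prime} if $I_1I_2\subseteq I$ implies $I_1\subseteq I$ or $I_2\subseteq I$, for all T-ideals $I_1,I_2$. The \emph{radical} $\sqrt I$ is the intersection of the prime T-ideals containing $I$. If $I'$ is finitely generated and no power of $I'$ lies in $I$, then Zorn's lemma gives a T-ideal above $I$ which is maximal with this property, and this T-ideal is prime. Therefore
\begin{equation}\label{zorn}
\text{every finitely generated T-ideal contained in $\sqrt I$ has a power in $I$.}
\end{equation}

We work with superspaces $V=V_\0\oplus V_\1$ and put $\dim V=\dim V_\0+\dim V_\1$. All constructions, including the symmetric algebra $S$ and the exterior algebra $\Lambda$, obey the sign rule. Duals of graded spaces are graded duals. Complexes are indexed homologically, and the homological degree contributes to the parity. We write $\HH_p(Z,\EE)$ for the hypercohomology in cohomological degree $-p$ of a complex of sheaves $\EE$ on $Z$.

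A \emph{Schur functor} is a functor $M(V)=\bigoplus_r M_r\otimes_{S_r}V^{\otimes r}$, where the superspace $M_r$ is a module over the symmetric group, called the component of \emph{arity} $r$. The irreducible Schur functors $S_\lambda$ are indexed by Young diagrams. By \cite{BR}, if $V=\F^{a|b}$, then $S_\lambda(V)\neq0$ if and only if $\lambda_{a+1}\leq b$. In that case $S_\lambda(V)$ contains the $\GL(V_\0)$-module $S_{(\lambda_1,\ldots,\lambda_a)}(V_\0)$.

The free Lie superalgebra $L(V)$ and the free Poisson superalgebra $\PP(V)=S(L(V))$ are Schur functors. The multilinear elements of a T-ideal $I$ define a subfunctor $I(V)\subseteq\PP(V)$. An element of $\PP(V)$ lies in $I(V)$ if and only if its linearizations, which are ordinary multilinear polynomials, lie in $I$. The identities of a Poisson superalgebra are, by definition, those of its Grassmann envelope. A multilinear polynomial is a differential operator in each argument, so identities are preserved when even elements are inverted.

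Let $\bH_{2n|m}$ be the polynomial superalgebra in even variables $p_1,q_1,\ldots,p_n,q_n$ and odd variables $\theta_1,\ldots,\theta_m$, with $\{p_i,q_i\}=\{\theta_j,\theta_j\}=1$ and all other pairs of variables Poisson commuting. We denote these variables collectively by $z$, put $\ell=2n+m$, and let $T_{n,m}$ be the ideal of identities of $\bH_{2n|m}$. The algebra $\bH_{2n}$ is $\bH_{2n|0}$, and $\bG$ is the Grassmann envelope of $\bH_{0|1}$. The identities of a tensor product depend only on those of the factors, so $T_{n,m}$ is also the ideal of identities of $\bH_{2n}\otimes\bG^{\otimes m}$.

For fixed $n,m$, let $A(V)=S(V\otimes \bH_{2n|m}^*)$ be the algebra of generic Taylor coefficients. For a supercommutative algebra $R$, homomorphisms $A(V)\to R$ correspond to Poisson homomorphisms $\PP(V)\to R[[z]]$. Taking constant terms in the universal case gives a homomorphism $\PP(V)\to A(V)$. Its kernel is $T_{n,m}(V)$. Indeed, a multilinear polynomial acts on $\bH_{2n|m}$ as a polydifferential operator with constant coefficients, and a nonzero operator of this kind has a value with nonzero constant term. The same observation shows that $T_{n,m}$ is prime.

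Finally, let $Y=\F^{2n|m}$ have even basis $y_1,\ldots,y_{2n}$ and odd basis $y_{2n+1},\ldots,y_\ell$. We put
$$
\Delta_{n,m}=\det\big(\{y_i,y_j\}\big)_{i,j\leq 2n}\cdot\det\big(\{y_i,y_j\}\big)_{i,j>2n}\in\PP(Y).
$$
In any Poisson superalgebra, the Gram matrix $(\{y_i,y_j\})_{i,j\le \ell}$ is invertible if and only if $\Delta_{n,m}$ is.

\section{Prime T-ideals}

We will use two known results. The first is Farkas' theorem \cite{F1}: every nonzero T-ideal contains a nonzero \emph{customary} polynomial, that is, a linear combination of the products $\{x_{i_1},x_{j_1}\}\cdots\{x_{i_d},x_{j_d}\}$ over the perfect matchings of $\{1,\ldots,2d\}$. The second concerns $S(\Lambda^2V)$, which is the multiplicity-free sum of the $S_\lambda(V)$ with $\lambda$ having columns of even length. By Abeasis and Del Fra \cite{AD}, the ideal generated by the summand $S_\lambda$ contains every summand $S_\mu$ with $\mu\supseteq\lambda$.

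\begin{lem}\label{order} The following statements hold.
\begin{enumerate}
\item $\Delta_{n',m'}$ is nilpotent modulo $T_{n,m}$ if and only if $n'>n$ or $m'>m$.
\item $T_{n,m}\subseteq T_{n',m'}$ if and only if $n'\leq n$ and $m'\leq m$.
\item If $I$ is a nonzero T-ideal, then all but finitely many $\Delta_{n,m}$ are nilpotent modulo $I$. In particular, $I$ lies in only finitely many $T_{n,m}$.
\end{enumerate}
\end{lem}
\Proof The odd generators of $A(V)$ generate a nil ideal, and the quotient is a polynomial ring. In this quotient, the two factors of $\Delta_{n',m'}$ are the Gram determinants of $2n'$ and $m'$ generic vectors in nondegenerate spaces of dimensions $2n$ and $m$. This proves (1) and the necessity in (2). For the sufficiency, note that $\bH_{2n'|m'}$ is a subalgebra of $\bH_{2n|m}$.

Let $f\in I$ be a nonzero customary polynomial of degree $2d$. If $\Delta_{n,m}$ is not nilpotent modulo $I$, then it survives under a homomorphism from $\PP(Y)/I(Y)$ to an algebraically closed field. Over this field the bracket gives a nondegenerate form on $Y$, which is an orthogonal sum of $n$ symplectic planes and $m$ odd lines. Suppose that $n+m\geq d$. Choose a matching which occurs in $f$, and evaluate its pairs in distinct summands, each with a nonzero bracket. All other matchings vanish, so $f$ has a nonzero value. This contradiction shows that $n+m<d$. \qed

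Let $R$ be a Poisson superalgebra with elements $y_1,\ldots,y_\ell$, of the parities above, for which $\Delta=\Delta_{n,m}$ is invertible. There are unique $R$-linear combinations $\partial_1,\ldots,\partial_\ell$ of the derivations $\{y_j,\cdot\}$ such that $\partial_iy_j=\delta_{ij}$. The \emph{Dirac bracket}
$$
s(a,b)=\{a,b\}-\sum_i\{a,y_i\}\,\partial_ib
$$
is the Schur complement of the Gram matrix, and it is a super skew-symmetric biderivation. Let $\s$ be the ideal generated by its values. The next lemma is an algebraic form of Darboux's theorem.

\begin{lem}\label{darboux} With this notation, the following statements hold.
\begin{enumerate}
\item $\s$ is a Poisson ideal.
\item Suppose that $\s=0$ and that $K\subseteq R$ is a local Poisson subalgebra containing the $y_i$ and $\Delta^{-1}$. Then there are a $K$-algebra $K'$, free with an even basis, and a Poisson homomorphism
$$\tau:R\to (R\otimes_KK')[[z]]$$
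such that $\tau(a)$ has constant term $a\otimes1$ and the $\tau(y_i)$ have an invertible Jacobian matrix. For fixed $K$ and $y_i$, the algebra $K'$ is independent of $R$, and $\tau$ is functorial in $R$.
\item If $\s=0$ and $R\neq0$, then the ideal of identities of $R$ is $T_{n,m}$.
\end{enumerate}
\end{lem}
\Proof (1) The $R$-module $\mathcal D$ spanned by the derivations $\{a,\cdot\}$ is closed under commutators. For $D\in\mathcal D$, the derivation $D-\sum_i D(y_i)\partial_i$ is a combination of the derivations $s(a,\cdot)$. Hence
\begin{equation}\label{frame}
\text{if $D\in\mathcal D$ maps every $y_i$ into $\s$, then $D(R)\subseteq\s$.}
\end{equation}
Let $D=\{c,\cdot\}$ and $Z=s(a,\cdot)$. Then $[D,Z]y_i=\pm Z(Dy_i)\in\s$. By (\ref{frame}) we get $D(Zb)=[D,Z]b\pm Z(Db)\in\s$, as required.

(2) By (\ref{frame}) the $\partial_i$ supercommute. As $s=0$, the bracket of $R$ is the bivector in the $\partial_i$ with coefficients $\{y_i,y_j\}$. Let $\eta_i$ be an indeterminate of the same parity as $y_i$. The Taylor map $\tau=\exp(\sum_i\eta_i\partial_i):R\to R[[\eta]]$ is a homomorphism of algebras which turns $\partial_i$ into $\partial/\partial\eta_i$. Give $R[[\eta]]$ the $R$-linear continuous bracket with $\{\eta_i,\eta_j\}=\tau(\{y_i,y_j\})\in K[[\eta]]$. Then $\tau$ preserves brackets. The Jacobi identity holds on the elements $\tau(y_i)=y_i+\eta_i$, and hence everywhere.

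The formal Darboux theorem is valid over any supercommutative $\mathbb Q$-algebra, since Moser's proof only divides by integers. So a change of variables over $K$ fixing the origin makes the bracket constant. Since $K$ is local, the resulting nondegenerate form is an orthogonal sum of standard symplectic planes and odd lines. It becomes the form of $\bH_{2n|m}$ over the algebra $K'$ obtained by adjoining square roots of $m$ even units.

(3) As $R$ embeds in the product of its localizations at prime ideals, we may assume that $R=K$ is local. Then $\tau$ is injective, so $R$ satisfies $T_{n,m}$. Conversely, let $\F'$ be a residue field of $K'$. The image of $R$ in $\F'[[z]]$ spans a dense subalgebra, because the Jacobian matrix of the $\tau(y_i)$ is invertible. So the multilinear identities of $R$ hold in $\bH_{2n|m}$. \qed

We can now classify the prime T-ideals.

\begin{thm}\label{primes} The prime T-ideals of the free Poisson algebra over a field of characteristic zero are $0$ and the pairwise distinct ideals $T_{n,m}$, where $n,m\geq0$.
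\end{thm}
\Proof The zero ideal is prime because $\PP$ is a domain. We have seen that the $T_{n,m}$ are prime and distinct. Let $I\neq0$ be prime. Since $\Delta_{0,0}=1$, Lemma \ref{order}(3) gives a maximal pair $(n,m)$ such that $\Delta=\Delta_{n,m}$ is not nilpotent modulo $I$. Consider the nonzero Poisson superalgebras
$$R(V)=(\PP/I)(V\oplus Y)[\Delta^{-1}].$$

Let $x,x'\in V$ be even and let $\theta\in V$ be odd. Modulo the nil ideal generated by the odd elements, $\Delta\, s(x,x')^2$ is a value of $\Delta_{n+1,m}$, and $\Delta\, s(\theta,\theta)$ is a value of $\Delta_{n,m+1}$. By maximality, $s(x,x')^k=s(\theta,\theta)^k=0$ for some $k$. This means that the morphism of Schur functors $S(\Lambda^2V)\to R(V)$ defined by $s$ kills $S_{(k,k)}$ and $S_{(1^{2k})}$. Only finitely many diagrams with even columns contain neither $(k,k)$ nor $(1^{2k})$. So \cite{AD} gives $\nu$ such that
$$s(x_1,x_2)\cdots s(x_{2\nu-1},x_{2\nu})=0.$$
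We may substitute arbitrary homogeneous elements of $\PP(V\oplus Y)$ for the $x_i$. As $s$ is a biderivation, we obtain $\s^\nu=0$ in every $R(V)$.

In particular $R(V)/\s\neq0$, and Lemma \ref{darboux}(3) gives $I\subseteq T_{n,m}$. Let $f\in T_{n,m}$ be multilinear. By the same lemma its values lie in $\s$. Hence the product of $\nu$ copies of $f$ in disjoint variables is annihilated modulo $I$ by some $\Delta^r$. Some linearization $g$ of $\Delta^r$ is not in $I$, and $(f)^\nu(g)\subseteq I$. As $I$ is prime, $f\in I$. \qed

\section{Nilpotency of the radical}

From here to the end of the proof of Proposition \ref{key} we assume that $\F$ is algebraically closed.

By a \emph{module} we mean a Schur functor $M$ whose elements can be multiplied by Poisson polynomials and in which Lie polynomials can be substituted for the variables. Formally, $M(V)$ is a $\PP(V)$-module, $M$ is a right module over the Lie operad, and the multiplication $\PP\otimes M\to M$ is a morphism of right modules. Examples are $A(V)$, and $(\PP/I)(V\oplus Y)$ for a T-ideal $I$ and a fixed superspace $Y$. The \emph{free module} on a Schur functor $N$ is $V\mapsto \PP(V)\otimes N(L(V))$. We call $N$ \emph{finite} if the sum of its components of all arities is finite-dimensional. A module is \emph{finitely presented} if it is the cokernel of a morphism between free modules on finite Schur functors. For such a module $M$, the functor $\Hom(M,\cdot)$ commutes with filtered colimits.

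For a finite-dimensional superspace $V$, let $\LL$ be Quillen's free resolution of the abelian Lie superalgebra $V$ (see \cite[Appendix B]{Q}). It is the free Lie superalgebra on $\bigoplus_{a\geq1}\Lambda^aV$, with $\Lambda^aV$ in degree $a-1$ and with differential dual to the multiplication of $\Lambda V^*$. The inclusion $V\to\LL$ is a quasi-isomorphism. For a complex of modules $C$, we denote by $C[\LL]$ its value on $\bigoplus_{a\geq 1}\Lambda^aV$, with the differential induced by those of $C$ and $\LL$.

We need three lemmas of a standard kind. The first describes minimal resolutions.

\begin{lem}\label{minimal} Let $C$ be a complex of modules such that $C[\LL]$ is free as a graded $S(V)$-module for every $V$. Then there is a quasi-isomorphism $\Phi\to C$, where $\Phi_p$ is the free module on a Schur functor $N_p$ and
$$N_p(V)\cong H_p\big(C[\LL]/V\cdot C[\LL]\big).$$
\end{lem}
\Proof We construct $\Phi$ by induction on the arity. Suppose that we have a complex of free modules, generated in arities less than $r$, and a map to $C$ which is a quasi-isomorphism in these arities. The homology of the cone in arity $r$ lifts $S_r$-equivariantly to cycles, and we adjoin it as a space of new generators. The differential of a new generator lies in the submodule generated in lower arities.

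The filtration by the number of arguments is finite in each $V$-degree, and it shows that $\Phi[\LL]\to C[\LL]$ is a quasi-isomorphism. Both sides are free over $S(V)$, so the map remains a quasi-isomorphism modulo $V$. Now
$$\Phi[\LL]/V\cdot\Phi[\LL]=\bigoplus_pS(\LL/V)\otimes N_p(\LL)$$
projects onto $\bigoplus_pN_p(V)$ with the zero differential. Filtering by the arity of the generators and using that $\LL/V$ is acyclic, we see that this projection is a quasi-isomorphism. \qed

\begin{lem}\label{orbits} Let a reductive group $\Gamma$ act on a projective variety $B$, and linearly with finitely many orbits on a vector space $X$. Let $\EE$ be a bounded complex of equivariant vector bundles on $X\times B$. For $\varphi\in X$, let $\n$ be the normal space to its orbit and $\uu$ the Lie algebra of the unipotent radical of its stabilizer. If an irreducible $\Gamma$-module $U$ occurs in $\HH_p(X\times B,\EE)$, then for some $\varphi$ and some $q\leq p+\dim\n+\dim\uu$ the spaces
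$$U\quad\text{and}\quad \HH_q(\{\varphi\}\times B,\EE)\otimes S(\n)\otimes\det\n\otimes\Lambda\uu^*$$
have a common constituent under a Levi subgroup of the stabilizer.
\end{lem}
\Proof Let $\EE'$ be the derived direct image of $\EE$ on $X$. Its hypercohomology is built, by long exact sequences, from the local cohomology along the orbits. Let $O$ be the orbit of $\varphi$, with normal bundle $\mathcal N$. The local cohomology complex along $O$ has an exhaustive filtration by the order of the pole. The quotients are the complexes $\EE'|_O\otimes S^i\mathcal N\otimes\det\mathcal N$, with homological degrees lowered by $\dim\n$. The homology sheaves of the derived restriction $\EE'|_O$ are homogeneous bundles with fibres $\HH_q(\{\varphi\}\times B,\EE)$. Finally, the multiplicity space of $U$ in the $j$-th cohomology of a homogeneous bundle with fibre $U'$ is the space of Levi invariants in $H^j(\uu,U^*\otimes U')$. This is a subquotient of $\Lambda^j\uu^*\otimes U^*\otimes U'$. \qed

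\begin{lem}\label{weights} Let $\F^\times$ act on a smooth projective variety $B$, and let $\EE$ be a bounded complex of equivariant vector bundles. If the weight $w$ occurs in $\HH_q(B,\EE)$, then a weight at most $w$ occurs in $H_{q'}(\EE_b)$ for some $q'\leq q+\dim B$ and some fixed point $b$. Here $\EE_b$ is the complex of fibres at $b$.
\end{lem}
\Proof Use the Bia{\l}ynicki-Birula decomposition \cite{BB} in which the normal bundles of the strata have positive weights along the fixed locus. Each stratum is an affine bundle over a component $Z$ of the fixed locus, and the functions on its fibres have nonnegative weights. As in the previous proof, $\HH_*(B,\EE)$ is built from the cohomology of the varieties $Z$, shifted by the codimension of the stratum. The coefficients are tensor products of $\EE|_Z$ with bundles of nonnegative weights. The codimension plus $\dim Z$ is at most $\dim B$. So some component of $\EE|_Z$ of weight at most $w$ has a nonzero homology sheaf in a degree at most $q+\dim B$. In the lowest such degree, homology commutes with taking fibres. \qed

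The next result is the heart of the paper.

\begin{prop}\label{key} Let $T=T_{n,m}$, where $(n,m)\neq(0,0)$. There are an integer $e$ and a multilinear polynomial $g\notin T$ such that $(g)\,T\subseteq T^{[e]}$.
\end{prop}
\Proof The proof takes nine steps. In Steps 1 and 2 we construct a complex of modules $C$ which is annihilated by $T$ and depends on an integer $k\geq0$. In Steps 3--8 we show that, for large $k$, the terms $\Phi_0$ and $\Phi_1$ of its resolution are finitely generated. Step 9 draws the conclusion.

Let $Q=\F^{2n|m}$ and $G=\GL(Q_\0)\times\GL(Q_\1)$, and let $\chi$ be the product of the two determinant characters of $G$. Let $\w=\bigoplus_{i\geq-1}\w_i$, where $\w_i=S^{i+1}Q^*\otimes Q$, be the Lie superalgebra of polynomial vector fields on $Q$. Let $\Omega$ be the space of even super skew-symmetric bilinear forms on $Q$. For a nondegenerate $\omega\in\Omega$, let $\mathfrak{spo}(\omega)\subseteq\w_0$ be the subalgebra preserving $\omega$.

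Take the closure of the set of pairs $(\F\omega,\mathfrak{spo}(\omega))$ in the product of $\mathbb P(\Omega)$ with the Grassmannians of the even and odd parts of $\w_0$. Let $B$ be a $G$-equivariant projective resolution of singularities of this closure. A point $b\in B$ determines a line $\Omega_b\subseteq\Omega$ and a subalgebra $\h_0\subseteq\w_0$. We let $\h=\bigoplus_{i\geq -1}\h_i\subseteq\w$ be the Cartan prolongation of $\h_0$, that is, the subalgebra with $\h_{-1}=Q$ and
\begin{equation}\label{prolong}
\h_i=\{\xi\in\w_i\mid [Q,\xi]\subseteq\h_{i-1}\}\qquad(i\geq1).
\end{equation}

{\bf Step 1}: \emph{The spaces $\h_i$ form vector bundles on $B$, and the algebras $\h$ fall into finitely many $G$-conjugacy classes.}
The algebra $\h_0$ is the limit at $\epsilon=0$ of $\mathfrak{spo}(\omega)$, for a nondegenerate form $\omega$ over $\F((\epsilon))$. After an even change of basis over $\F[[\epsilon]]$ we have $Q=Q^1\oplus\cdots\oplus Q^r$ and $\omega=\sum_j\epsilon^{a_j}\omega_j$. Here $a_1<\cdots<a_r$, and $\omega_j$ is a constant nondegenerate form on $Q^j$. For $i<j$, the block $Q^j\to Q^i$ of an element of $\mathfrak{spo}(\omega)$ is, up to sign, $\epsilon^{a_j-a_i}$ times the adjoint of the block $Q^i\to Q^j$. So $\h_0$ consists of the block triangular matrices with diagonal blocks in $\mathfrak{spo}(\omega_j)$. This gives finitely many conjugacy classes.

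Let $z^j$ denote the coordinates on $Q^j$. A vector field lies in $\h$ if and only if, for each $j$, its $Q^j$-component depends only on $z^1,\ldots,z^j$ and preserves $\omega_j$ as a vector field in $z^j$. Such a component is given by a Hamiltonian in $z^1,\ldots,z^j$, which is unique modulo polynomials in $z^1,\ldots,z^{j-1}$. Summing over $j$, we find that $\h_i$ has the same even and odd dimensions as $S^{i+2}Q^*$. Thus (\ref{prolong}) defines $\h_i$ as the kernel of a bundle map of constant rank.

{\bf Step 2}: \emph{Construction of a complex of modules $C$ annihilated by $T$, a morphism $\ev:C\to A$, and a cycle $u$.}
Let $\widehat B$ be the variety of pairs $(b,\omega)$ with $\omega\in\Omega_b$. Over $\widehat B$, give $\widehat\h=\h\oplus\F1$ the bracket in which $1$ is central and
$$(\xi,\xi')\mapsto[\xi,\xi']+\omega(\xi(0),\xi'(0))\,1\qquad(\xi,\xi'\in\h).$$
On the dense open set where $\omega$ is nondegenerate, $\widehat\h$ is isomorphic to the Lie superalgebra $\bH_{2n|m}$, and the coefficient of $1$ corresponds to the constant term. So the Jacobi identity holds on all of $\widehat B$.

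The sheaf $\mathcal A(V)=S(V\otimes\widehat\h^*)$ on $\widehat B$ is the algebra of functions on the space of homomorphisms from $L(V)$ to the completion of $\widehat\h$. Taking the coefficient of $1$ gives a map $L(V)\to\mathcal A(V)$, and hence a homomorphism $\PP(V)\to\mathcal A(V)$. In this way $\mathcal A$ is a sheaf of modules. It is annihilated by $T$, since this is so on a dense open set. Put
$$\g=(\h_1)_\0\oplus\h_2\oplus\h_3\oplus\cdots.$$
This is a subalgebra of $\widehat\h$. The reason for omitting the odd part of $\h_1$ will appear in Step 5. We have $[\g,\widehat\h]\subseteq\bigoplus_{i\geq0}\h_i$. So the image of $\PP(V)$ and the subspace $V\otimes Q^*$ of $\mathcal A(V)$ consist of $\g$-invariants. Therefore the Chevalley--Eilenberg cochain complex $\mathcal C(V)=\Lambda\g^*\otimes\mathcal A(V)$ is a complex of sheaves of modules. We push it forward to $B$.

To compute its hypercohomology, embed $B$ equivariantly in a projective space. Let $B'$ be the variety of pairs consisting of a point of $B$ and a hyperplane missing it. Then $B'$ is affine, and it is a bundle of affine spaces over $B$. So the global sections of the relative de Rham complex of $B'/B$, with coefficients in a quasi-coherent sheaf on $B$, compute the cohomology of that sheaf functorially and equivariantly. Denote this functor by $\mathbf R$, and put
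$$C(V)=\big(\mathbf R(\mathcal C(V))\otimes\chi^k\big)^G.$$
This is a complex of modules in degrees at most $0$, and it is annihilated by $T$. Fix a point $(b,\omega)$ with $\omega$ nondegenerate, a point of $B'$ above $b$, and Darboux coordinates for $\omega$. Evaluation at these points gives a morphism of complexes $\ev:C\to A$, where $A$ is placed in degree $0$.

Let $Y'=\F^{2n|m}$. The function $u(\varphi)=(\det\varphi_\0\det\varphi_\1)^k$ of an even linear map $\varphi:Y'\to Q$ lies in $S(Y'\otimes Q^*)$. It is $\g$-invariant, and $G$ acts on it by $\chi^{-k}$. So $u$ is a cycle in $C_0(Y')$. Up to a nonzero scalar, $\ev(u)$ is the $k$-th power of the product of the determinants of the two diagonal blocks of the Jacobian matrix of $Y'$ at the origin.

{\bf Step 3}: \emph{Description of the functors $N_p$ attached to $C$ by Lemma \ref{minimal}.}
The complex $\mathcal C[\LL]$ is the cochain complex, over $\widehat B$, of the Lie superalgebra $\g\ltimes(\Lambda^{\geq1}V^*\otimes\widehat\h)$. The space $V\otimes1^*$ is among its free generators, so Lemma \ref{minimal} applies. The quotient $\TT=\mathcal C[\LL]/V\cdot\mathcal C[\LL]$ is the free supercommutative algebra over $B$ on the following generators.
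$$
\begin{array}{l|c|c}
\text{generators}&\text{degree}&\text{height}\\ \hline
t\in\Omega_b^*&0&2\\
\g_i^*\quad(i\geq1)&-1&i\\
\Lambda^aV\otimes\h_i^*\quad(a\geq1,\ i\geq-1)&a-1&a+i\\
\Lambda^aV\otimes1^*\quad(a\geq2)&a-1&a
\end{array}
$$
Here the \emph{height} is the grading defined by multiplying $V$ and $Q$ by the same scalar. The generators of height $0$ form $V\otimes Q^*$. The even ones are the coordinates on the space $X=\Hom(V,Q)_\0$, and we regard $\TT$ as a sheaf on $X\times B$. There are finitely many generators of each height. So each height component of $\TT$ is a bounded complex of vector bundles on $X\times B$, equivariant under $\Gamma=\GL(V_\0)\times\GL(V_\1)\times G$. We have
\begin{equation}\label{tor}
N_p(V)\cong\big(\HH_p(X\times B,\TT)\otimes\chi^k\big)^G.
\end{equation}

The group $\Gamma$ has finitely many orbits on $X$. For $\varphi\in X$ with kernel $W$ and image $Q'$, we choose decompositions $V=W\oplus Q'$ and $Q=Q'\oplus Q''$. Let $\gamma$ be the one-parameter subgroup of $\Gamma$ which acts with weight $1$ on $Q''$ and trivially on $Q'$ and $V$. It fixes $\varphi$. From now on, \emph{weight} means weight under $\gamma$. We put $v=1+\dim V$, and $c_1,c_2,c_3$ denote constants depending only on $n$ and $m$.

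{\bf Step 4}: \emph{Let $p\in\{0,1\}$, and let $U$ be an irreducible $\GL(V_\0)\times\GL(V_\1)$-submodule of $N_p(V)$ of polynomial degree $r$. Then there are $\varphi\in X$, a $\gamma$-fixed point $b\in B$ and $q\leq c_1v$ such that $H_q(\TT_{\varphi,b})$ contains a $\GL(W_\0)$-module $S_\sigma(W_\0)$ of height $r-k\ell$ and weight at most $-k\dim Q''$. Moreover, $\sigma$ contains the diagram of a $\GL(W_\0)$-constituent of $U$.}

By (\ref{tor}) we may apply Lemma \ref{orbits} to $U\otimes\chi^{-k}$, which has height $r-k\ell$ and weight $-k\dim Q''$. The even automorphisms of $W$, $Q'$ and $Q''$ form a Levi subgroup of the stabilizer of $\varphi$, and
$$\n=\Hom(W,Q'')_\0,\qquad \uu=\Hom(Q',W)_\0\oplus\Hom(Q'',Q')_\0.$$
Thus $\dim\n+\dim\uu\leq\ell\dim V+\ell^2$. Both $\n$ and $\uu^*$ have height $0$ and nonnegative weights. As $\GL(W_\0)$-modules they are sums of copies of $W_\0^*$ and of the trivial module. By Pieri's rule, if $S_{\sigma'}(W_\0)$ occurs in $S_\sigma(W_\0)\otimes(W_\0^*)^{\otimes j}$, then $\sigma\supseteq\sigma'$. So a module of the required kind occurs in $\HH_q(\{\varphi\}\times B,\TT)$ for some $q\leq 1+\ell\dim V+\ell^2$. As $\GL(W_\0)$ acts trivially on $B$, we can apply Lemma \ref{weights} to the component of $\TT|_{\{\varphi\}\times B}$ of type $\sigma$ and height $r-k\ell$. This proves the claim.

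{\bf Step 5}: \emph{For $\varphi$ and $b$ as above, $H_*(\TT_{\varphi,b})$ is a subquotient of a free supercommutative algebra $S(E)$, compatibly with degree, height, weight and the action of $\GL(W_\0)$. The space $E$ has the following properties.}
\begin{enumerate}
\item[(a)] \emph{All its degrees and weights are at least $-1$. Its elements of degree $j$ have polynomial degree at most $j+1$ in $W_\0$. Its elements of degree $-1$ have positive weight.}
\item[(b)] \emph{Its components of degree $-1$ and weight $1$, and of degree $0$ and weight $-1$, are odd and have total dimension at most $c_2v$.}
\item[(c)] \emph{The part of degree $0$ and weight $0$ which involves $W_\0$ has the form $W_\0\otimes E'$, where $\dim E'\leq h=\ell+\ell^2$.}
\item[(d)] \emph{If $Q''=0$, then $E_{-1}=0$, the space $E_0$ is odd, and every $E_j$ is finite-dimensional, with dimension and heights bounded independently of $\varphi$ and $b$.}
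\end{enumerate}

The algebra $\TT_{\varphi,b}$ is free on the generators in the table other than the coordinates of $X$. Its differential has no constant term, because $[Q,Q]=0$ in $\h$. The filtration by the number of factors is finite in each height. Hence $H_*(\TT_{\varphi,b})$ is a subquotient of $S(E)$, where $E$ is the homology of the space of generators under the linear part of the differential.

The complex of generators is a direct sum of two complexes. The first is spanned by $t$ and the $\Lambda^aV\otimes1^*$. Its only differential is the map $\Lambda^2V\to\Omega_b^*$ induced by $\varphi$. Its weights are nonnegative, and $t$ is a boundary if $\varphi$ is surjective. So its homology is consistent with (a)--(d). The second is dual to the cochain complex
$$D:\quad\g\longrightarrow(V^*\otimes\h)/(V^*\otimes Q)_\0\longrightarrow\Lambda^2V^*\otimes\h\longrightarrow\Lambda^3V^*\otimes\h\longrightarrow\cdots$$
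with differential $\delta=[\varphi,\cdot]$. The group $H^a(D)$ is dual to generators of degree $a-1$. Let $z'$ and $z''$ be the coordinates on $Q'$ and $Q''$. Then $\delta$ is the de Rham differential in the variables $z'$. The functional dual to a monomial vector field $(z')^\alpha(z'')^\beta\partial$ has weight $|\beta|$ if $\partial\in Q'$, and weight $|\beta|-1$ if $\partial\in Q''$.

Let $\cc\subseteq\h$ consist of the vector fields whose coefficients do not depend on $z'$, and let $Z$ be the space of cocycles in $Q'^*\otimes\h$. Then $H^0(D)=\g\cap\cc$ and
\begin{equation}\label{H1}
H^1(D)=\frac{W^*\otimes\cc}{(W^*\otimes Q)_\0}\ \oplus\ \frac{Z}{\delta\g+(Q'^*\otimes Q)_\0}.
\end{equation}
A generator dual to an element of $\g_i\cap\cc$ has weight at least $i\geq 1$. This completes the proof of (a). If such a generator has weight $1$, then it is dual to an element of $\g_1$. Since $\g_1$ is even and the generator has degree $-1$, it is odd.

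Now consider generators of degree $0$ and weight $-1$. In the first summand of (\ref{H1}) they correspond to $(W^*\otimes Q'')_\1$. In the second they correspond to cocycles with values in $S(Q'^*)\otimes Q''$. Take such a cocycle with values in $\h_i$, where $i\geq0$. By the Poincar\'e lemma it equals $\delta\xi$ with $\xi\in S^{i+2}(Q'^*)\otimes Q''$. Then $[Q',\xi]\subseteq\h_i$ and $[Q'',\xi]=0$, so $\xi\in\h_{i+1}$ by (\ref{prolong}). Therefore all the classes in question come from $(Q'^*\otimes Q'')_\1$ or from $(\h_1)_\1$. This proves (b).

The generators in (c) come from the first summand of (\ref{H1}). The part of $\cc$ of weight $0$ lies in $Q'\oplus\mathfrak{gl}(Q'')$, and (c) follows.

Finally, let $Q''=0$. Then $\cc=Q$, so $H^0(D)=0$. The Poincar\'e lemma and (\ref{prolong}) give $Z=(Q^*\otimes Q)\oplus\bigoplus_{i\geq1}\delta\h_i$. Hence $H^1(D)$ is odd and finite-dimensional. For $a\geq2$ we have $H^a(D)=\bigoplus_j\Lambda^{a-j}W^*\otimes H^j(Q,\h)$. The group $H^j(Q,\h)$ is dual to ${\rm Tor}_j^{S(Q)}(\h^*,\F)$. It is finite-dimensional, because $\h^*$ is a quotient of $\w^*=S(Q)\otimes Q^*$ and $S(Q)$ is Noetherian. The bounds are uniform by Step 1. This proves (d).

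{\bf Step 6}: \emph{The module $S_\sigma(W_\0)$ of Step 4 occurs in $S(W_\0\otimes E')\otimes W_\0^{\otimes a}$ for some $a\geq0$ satisfying}
\begin{equation}\label{cost}
a+4k\dim Q''\leq c_3v.
\end{equation}
Choose a homogeneous basis of $E$. For a basis element $x$, let $a(x)$ be its polynomial degree in $W_\0$, except that we put $a(x)=0$ if $x\in W_\0\otimes E'$. Consider the number
$$a(x)-6\deg x-4\,{\rm wt}\,x.$$
If $\deg x=j\geq1$, it is at most $(j+1)-6j+4\leq0$ by (a). It is also at most $0$ if $\deg x=0$ and ${\rm wt}\,x\geq0$, or if $\deg x=-1$ and ${\rm wt}\,x\geq2$. The remaining basis elements are those in (b). For them the number is at most $5$, and, being odd, each occurs at most once in a monomial. So for a monomial of degree $q$ and weight $w$, the sum $a$ of the numbers $a(x)$ over its factors satisfies $a\leq 6q+4w+5c_2v$. Since $q\leq c_1v$ and $w\leq-k\dim Q''$, the claim follows.

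{\bf Step 7}: \emph{There is $d_0$, independent of $k$, such that $\lambda_{d_0+1}\leq d_0$ whenever $S_\lambda$ occurs in $N_0$ or $N_1$.}
Let $d$ be the side of the largest square contained in $\lambda$. It suffices to bound $d$, and we may assume that $d>\ell+h$. Take $V=\F^{d|d}$, and choose $U\subseteq S_\lambda(V)$ of $\GL(V_\0)$-type $(\lambda_1,\ldots,\lambda_d)$. All these parts are at least $d$, so $U$ is the tensor product of $(\det V_\0)^d$ with a polynomial module. Hence the diagram $\sigma$ of Step 4 contains a rectangle with $\dim W_\0\geq d-\ell$ rows and $d$ columns.

By the Cauchy formula and \cite{BR}, a diagram occurring in $S(W_\0\otimes E')$ lies in the union of the first $h$ rows and the first $h$ columns. By Step 6, the diagram $\sigma$ is obtained from such a diagram by adding $a$ boxes. Therefore
$$(d-\ell-h)(d-h)\leq a\leq c_3(1+2d),$$
which bounds $d$.

{\bf Step 8}: \emph{For large $k$, the Schur functors $N_0$ and $N_1$ are finite.}
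Fix $V=\F^{d_0|d_0}$ and choose $k$ with $4k>c_3v$. Let $S_\lambda$ occur in $N_0$ or $N_1$. By Step 7 we have $S_\lambda(V)\neq0$, so we can apply Step 4 with $r=|\lambda|$. The inequality (\ref{cost}) forces $Q''=0$. By (d), the heights occurring in $S(E)$ in degrees at most $c_1v$ are bounded. Hence $|\lambda|-k\ell$ is bounded, and only finitely many $\lambda$ occur. Each has finite multiplicity by (\ref{tor}). Indeed, the part of $\TT$ of given $V$-degree and height is a bounded complex of vector bundles on the projective variety $B$.

{\bf Step 9}: \emph{Conclusion.}
Fix $k$ as in Step 8, and let $M$ be the cokernel of $\Phi_1\to\Phi_0$. It is a finitely presented module containing $H_0(\Phi)=H_0(C)$. So the class of $u$ is an element of $M(Y')$ which is annihilated by $T$. The composite $\Phi\to C\to A$ induces a morphism $M\to A$ sending this element to $\ev(u)$.

By Lemma \ref{order}(1), there is a prime ideal $\mathfrak p$ of $(\PP/T)(Y)$ not containing $\Delta=\Delta_{n,m}$. Let $K$ be the localization at $\mathfrak p$, and put
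$$R(V)=(\PP/T)(V\oplus Y)\otimes_{(\PP/T)(Y)}K.$$
The Dirac bracket of $R(V)$ is zero. To see this, embed $(\PP/T)(V\oplus Y)$ in $A(V\oplus Y)[[z]]$. There the Gram matrix of the $y_i$ has their square Jacobian matrix as a factor, so the Jacobian matrix becomes invertible with $\Delta$. Now $s(a,\cdot)$ is a combination of the partial derivatives in $z$ which kills all the $y_i$, so it is zero.

Lemma \ref{darboux}(2) now gives Poisson homomorphisms $\PP(V)\to(R(V)\otimes_KK')[[z]]$, and hence homomorphisms $\rho:A(V)\to R(V)\otimes_KK'$. They commute with substitutions because $\tau$ is functorial. They are $\PP(V)$-linear because $\tau(a)$ has constant term $a\otimes1$. So $\rho$ is a morphism of modules. The substitution identifying $Y'$ with $Y$ sends $\rho(\ev(u))$ to a unit of $K'$, since the Jacobian matrix of the $\tau(y_i)$ is invertible. Thus $\rho(\ev(u))\neq0$. Taking a suitable coordinate in a basis of $K'$ over $K$, we obtain a morphism $\psi:M\to R$ with $\psi(u)\neq0$.

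The module $R$ is a filtered colimit of copies of the modules $V\mapsto(\PP/T^{[e]})(V\oplus Y)$. The transition maps increase $e$ and multiply by even elements of $\PP(Y)$ whose images lie outside $\mathfrak p$. As $M$ is finitely presented, $\psi$ factors through one of these modules. Let $\kappa\in\PP(Y'\oplus Y)$ represent the image of $u$ there. Then $\kappa\notin T(Y'\oplus Y)$, because $\psi(u)\neq0$. On the other hand, let $f\in T$ be multilinear in new variables. Then $fu=0$ in $M$, so $f\kappa$ vanishes modulo $T^{[e]}$. Hence any linearization $g$ of $\kappa$ outside $T$ satisfies $(g)\,T\subseteq T^{[e]}$. \qed

We return to an arbitrary field of characteristic zero and prove our main result.

\begin{thm}\label{main} The following statements hold for Poisson algebras over a field of characteristic zero.
\begin{enumerate}
\item For all $n,m\geq0$ there are $e$ and $\nu$ such that $T_{n,m}^{\,\nu}\subseteq T_{n,m}^{[e]}$.
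\item For every nonzero T-ideal $I$, the radical $\sqrt I$ is a finite intersection of ideals $T_{n,m}$, and $(\sqrt I)^\nu\subseteq I$ for some $\nu$.
\item If $I$ is generated by polynomials of degree at most $d$, then the exponent in (2) can be bounded by a function of $d$.
\end{enumerate}
\end{thm}
\Proof For $I\neq0$, let $\Sigma(I)$ be the set of pairs $(n,m)$ with $I\subseteq T_{n,m}$. It is finite by Lemma \ref{order}(3), and $\sqrt I=\bigcap_{\Sigma(I)}T_{n,m}$ by Theorem \ref{primes}. Suppose that (1) holds for the pairs in $\Sigma(I)$. Then a power of $\sqrt I$ lies in $\prod_{\Sigma(I)}T_{n,m}^{[e]}$ for some $e$. This product is finitely generated and is contained in $\sqrt I$. By (\ref{zorn}), statement (2) holds for $I$.

We prove (1) by induction on $n+m$. The multilinear components of the ideals in (1) are defined over $\mathbb Q$, so we may assume that $\F$ is algebraically closed, and $e$ and $\nu$ will not depend on the field. The ideal $T_{0,0}$ is generated by $\{x_1,x_2\}$. Let $T=T_{n,m}$ with $n+m>0$, and take $e$ and $g$ from Proposition \ref{key}. By Lemma \ref{order}(1), after increasing $e$ we may assume that $\Delta_{n+1,0}$ and $\Delta_{0,m+1}$ are nilpotent modulo $T^{[e]}$. Put $I=T^{[e]}+(g)$. By the same lemma, every $(n',m')\in\Sigma(I)$ satisfies $n'\leq n$ and $m'\leq m$. Moreover $(n',m')\neq(n,m)$, since $g\notin T$. Hence $T\subseteq\sqrt I$, and (2) holds for $I$ by the induction hypothesis. So $T^\nu\subseteq I$ for some $\nu$, and
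$$T^{\nu+1}\subseteq IT\subseteq T^{[e]}+(g)\,T=T^{[e]}.$$
This proves (1) and (2).

For (3), parametrize the nonzero T-ideals generated in degrees at most $d$ by the coefficients of a fixed number of multilinear generators. The parameter space is an affine space over $\mathbb Q$ with the origin removed. For a finite set $\Sigma$ of pairs, fix $e$ such that (1) holds for all of them. For $\nu\geq1$, let $Z_{\Sigma,\nu}$ be the subset of the parameter space on which
$$\Big(\prod_\Sigma T^{[e]}_{n,m}\Big)^\nu\subseteq I\subseteq\bigcap_\Sigma T_{n,m}.$$
These are finitely many rank conditions on the coefficients, so $Z_{\Sigma,\nu}$ is constructible. By the first paragraph, applied over each residue field, the sets $Z_{\Sigma,\nu}$ cover the parameter scheme. The constructible topology is compact, so finitely many of them cover it. On each of them the exponent in (2) is bounded, by (1). \qed

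\begin{rem}\label{examples} \emph{The nilradical of a finitely generated Poisson PI algebra need not be nilpotent. Let $R$ be the ring of differential polynomials in $x$ modulo the differential ideal generated by $x^2$. Give $R[y]$ the bracket with $\{R,R\}=0$ and $\{y,a\}=a'$ for $a\in R$. This algebra is generated by $x$ and $y$. It satisfies $T_{1,0}$, as its bracket is defined by two commuting derivations. All derivatives of $x$ are nilpotent, but $xx''x^{(4)}\cdots x^{(2r)}\neq0$ for every $r$, by a theorem of Levi \cite{L}.}
\end{rem}

We close with some consequences. For a T-ideal $I$ and a Poisson algebra $P$, we write $I(P)$ for the Poisson ideal of $P$ formed by the values of $I$.

\begin{cor}\label{structure} Let $P\neq0$ be a Poisson PI algebra of characteristic zero. Then $P$ has an associative nilpotent Poisson ideal $J$ such that $P/J$ has the same identities as a finite direct sum of algebras $\bH_{2n}\otimes\bG^{\otimes m}$. In particular, $P/J$ has exponentially bounded codimensions and satisfies a nontrivial Lie identity.
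\end{cor}
\Proof Let $I$ be the ideal of identities of $P$, and put $J=\sqrt I(P)$. By Theorem \ref{main} we have $J^\nu=0$ for some $\nu$. The ideal of identities $I'$ of $P/J$ contains $\sqrt I$ and satisfies $(I')^\nu\subseteq I$. So $I'=\sqrt I$, which gives the first assertion.

A multilinear polynomial of degree $r$ is determined modulo $T_{n,m}$ by its symbol, which is a polynomial of degree less than $2r$ in $\ell r$ variables. So the codimensions of $T_{n,m}$ are at most $2^{(\ell+2)r}$. On the other hand, the multilinear Lie polynomials of degree $r$ form a space of dimension $(r-1)!$. \qed

The ideal $J$ cannot be dispensed with in the last assertion. If $L$ is a free Lie algebra of infinite rank, then $\F1\oplus L$ with $L\cdot L=0$ satisfies $\{x_1,x_2\}\{x_3,x_4\}=0$ and no nontrivial Lie identity.

\begin{cor}\label{criterion} Let $I\neq0$ and $I'$ be T-ideals in characteristic zero. The following conditions are equivalent:
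\begin{enumerate}
\item $I'(P)$ is associative nilpotent for every Poisson algebra $P$ satisfying $I$;
\item every algebra $\bH_{2n}\otimes\bG^{\otimes m}$ which satisfies $I$ also satisfies $I'$.
\end{enumerate}
If they hold and $I$ is generated in degrees at most $d$, then the index of nilpotency is bounded by a function of $d$ alone.
\end{cor}
\Proof Condition (2) says that $I'\subseteq\sqrt I$. It follows from (1) applied to $P=\PP/I$. Conversely, it implies (1) and the bound by Theorem \ref{main}. \qed

\begin{cor}\label{solvable} Let $P$ be a Poisson algebra of characteristic zero whose variety contains neither $\bH_2$ nor $\bG^{\otimes3}$. Then the values of all the identities of $\bG\otimes\bG$ generate an associative nilpotent ideal of $P$. This applies to every solvable $P$, and then the index is bounded by a function of the derived length. No larger T-ideal has this property for all solvable Poisson algebras.
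\end{cor}
\Proof The ideal of identities $I$ of $P$ is nonzero. By Lemma \ref{order}(2), the set $\Sigma(I)$ can contain only $(0,0)$, $(0,1)$ and $(0,2)$. So $T_{0,2}\subseteq\sqrt I$, and Theorem \ref{main} applies.

The Lie algebras $\bH_2$ and $(\bH_{0|3})_\0$ contain three-dimensional simple subalgebras. Hence neither $\bH_2$ nor $\bG^{\otimes3}$ is solvable, and the bound follows from Corollary \ref{criterion}. The derived algebra of $\bH_{0|2}$ is spanned by $1,\theta_1,\theta_2$, and its second derived algebra is $\F1$. So $\bG\otimes\bG$ is solvable, and the last assertion also follows from Corollary \ref{criterion}. \qed

The computation just made shows that $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$ is an identity of $\bG\otimes\bG$. Thus, in characteristic zero, the ideal considered by Siciliano and Usefi in \cite{SU} is nilpotent throughout a variety exactly when that variety contains neither $\bH_2$ nor $\bG^{\otimes3}$.

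\end{document}
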